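\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\strA}{\mathfrak{A}}
\newcommand{\strB}{\mathfrak{B}}
\newcommand{\strS}{\mathfrak{S}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\Cal}{\mathrm{cal}}
\newcommand{\last}{\mathrm{last}}

\title{Model-Checking for Order-Invariant First-Order Formulas\\ on Graph Classes of Bounded Merge-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An order-invariant first-order formula may refer to a linear order on the universe, provided that its truth does not depend on which order is supplied. The usual way to evaluate such a formula is to choose an order that keeps the input well structured. This is possible only if the twin-width is bounded, so it already fails on subcubic graphs.

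We show that on every graph class of bounded merge-width, every order-invariant sentence can be evaluated in cubic time from a suitable construction sequence. These classes include all classes of bounded expansion, all classes of bounded twin-width, and their first-order transductions. The algorithm constructs an order that may be very irregular, but whose first-order type it can compute. We also prove that in a class of bounded merge-width every graph has one construction sequence that is good for all radii at once.
\end{abstract}

\section{Introduction}

The complexity of first-order (FO) model-checking on graph classes is now well understood. The problem is fixed-parameter tractable on classes of bounded expansion~\cite{DKT} and on nowhere dense classes~\cite{GKS}. Given a decomposition of the input, it is also tractable on classes of bounded twin-width~\cite{TW1}. Dreier and Toru\'nczyk~\cite{DT} introduced \emph{merge-width} as a common generalisation of bounded expansion and bounded twin-width, and extended tractability to it. Very recently, all monadically dependent classes were shown to be tractable~\cite{DMT}.

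Much less is known when formulas may use the order in which the input is stored. A sentence is \emph{order-invariant} if it may mention a linear order, but has the same truth value for all orders. Van den Heuvel, Kreutzer, Pilipczuk, Quiroz, Rabinovich and Siebertz~\cite{source} proved tractability on classes of bounded expansion for the weaker \emph{successor-invariant} sentences. They asked whether their result extends to order-invariant ones.

There are two established approaches to this question, and both have limits. The first is to add an order so that the result lies in a class where plain FO is tractable. This works for posets of bounded width~\cite{journal}, and more generally for bounded twin-width~\cite{TW1}. However, a hereditary class of ordered graphs is tractable only if its twin-width is bounded, unless $\mathrm{FPT}=\mathrm{AW}[\star]$~\cite{TW4}, and subcubic graphs have unbounded twin-width~\cite{TW2}.

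The second approach is to eliminate the order from the formula. This can be done on trees~\cite{BS} and on classes of bounded shrub-depth~\cite{Aoki}. For bounded degree, the literature covers fragments: two-variable logic~\cite{BG}, cluster first-order logic~\cite{GG}, and local orders~\cite{Aoki}. On trees equipped with their ancestor relation, which have bounded twin-width, Potthoff~\cite{Potthoff} showed that the order cannot be eliminated.

\paragraph*{Our contribution.}
We show that order-invariant model-checking is tractable on all classes of bounded merge-width, where neither approach can work. For every order-invariant sentence there is an algorithm that evaluates it in time cubic in the length of a given construction sequence (Theorems~\ref{thm:main} and~\ref{thm:uniform}). On classes of bounded expansion and on their transductions, no sequence has to be supplied (Corollary~\ref{cor:sparse}). Our algorithms depend on the sentence through finite tables that we do not know how to compute. Thus we obtain fixed-parameter tractability in the \emph{non-uniform} sense.

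The main technical result, Theorem~\ref{thm:technical}, constructs a linear order together with the rank-$k$ type of the ordered graph. We follow the construction sequence and cover the graph by pieces of small radius, called \emph{tiles}. The tiles receive boundedly many colours, so that tiles of one colour that exist at the same time are disjoint. At some moments unboundedly many tiles have to be put in order. Each tile consists of several parts, and tiles of other colours force these parts to be ordered in unrelated ways. We do not analyse the resulting permutations. Instead we move a few tiles to the two ends, in a pattern that already exhibits every possible first-order behaviour. The type is then independent of what lies in between.

The number of colours depends on the width of the sequence at a small radius. The construction also needs bounded width at a larger radius, which depends on the number of colours. The definition of merge-width allows a different sequence for each radius, so this looks circular. Theorem~\ref{thm:uniform} removes the difficulty by showing that one sequence can serve all radii. It is the analogue for merge-width of a theorem of van den Heuvel and Kierstead~\cite{HK} on generalised colouring numbers.

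Several ingredients have precursors. Ordering vertices by their distance from chosen centres goes back to Grohe and Schweikardt~\cite{GS}. Segments of the order that exhibit all local patterns are used in~\cite{BG,GG}. Our colouring of tiles uses induction on the clique number, as in the proof of $\chi$-boundedness by Bonamy and Geniet~\cite{BonGen}. The proof of Theorem~\ref{thm:uniform} uses tools on flips from~\cite{BDG,Sep}, and describes a construction sequence by a chain of vertex sets; for related descriptions see~\cite{DDGT}.

\paragraph*{Organisation.}
Section~\ref{sec:prelims} contains the definitions. Section~\ref{sec:mc} states the results and reduces model-checking to the technical theorem. That theorem is proved in Section~\ref{sec:order}, and Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation.}
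We write $[n]=\{1,\ldots,n\}$. Graphs, structures and signatures are finite, and signatures are relational. The \emph{$r$-ball} around a vertex is the set of vertices at distance at most $r$ from it. A structure is \emph{binary} if all its relations have arity one or two. For distinct elements $x,y$, let $\link(x,y)$ specify which binary relations contain $(x,y)$ and which contain $(y,x)$. The elements are \emph{adjacent} if there is at least one such relation; this defines the Gaifman graph. A \emph{coloured graph} is a graph with additional unary relations.

\paragraph*{Types.}
The \emph{rank-$k$ type} $\tp_k(\strA)$ is the set of sentences of quantifier rank at most $k$ that hold in $\strA$. We write $\strA\equiv_k\strB$ if the two types agree. A fixed signature has finitely many rank-$k$ types. Hence, whenever a type is determined by boundedly many other types, an algorithm can look it up in a finite table.

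We use two standard facts. The rank-$k$ type of a disjoint union is determined by those of the summands. The rank-$k$ type of $\strA$ determines that of any structure obtained from $\strA$ by given quantifier-free definitions of a subuniverse and of relations.

\paragraph*{Merge-width.}
A \emph{construction sequence}~\cite{DT} for a graph $G$ maintains a partition of $V(G)$ and a graph of \emph{resolved} pairs on $V(G)$. Initially all parts are singletons and no pair is resolved. There are two kinds of step:
\begin{itemize}
\item merge two parts;
\item choose parts $A,B$, possibly equal, and resolve all unresolved pairs $uv$ with $u\in A$ and $v\in B$. These pairs must all be edges of $G$ (a \emph{positive} step) or all be non-edges.
\end{itemize}
At the end there is one part and all pairs are resolved. Consequently, at every moment the unresolved pairs between any two parts are all edges or all non-edges. After a resolving step, any two vertices of $A\cup B$ are at distance at most $2$ in the resolved graph.

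The \emph{radius-$r$ width} of the sequence is the largest number of parts met, at any moment, by an $r$-ball of the resolved graph. A class has \emph{bounded merge-width} if for each $r$ there is a number $w_r$ such that each of its graphs has a sequence of radius-$r$ width at most $w_r$. Classes of bounded expansion and of bounded twin-width have this property. It is preserved by first-order transductions, and it implies bounded VC-dimension~\cite{DT}.

For a function $w\colon\N\to\N$, we call a sequence \emph{$w$-bounded} if its radius-$r$ width is at most $w(r)$ for every $r$.

\section{Model-checking}\label{sec:mc}

\paragraph*{Order-invariant formulas.}
A sentence $\varphi$ over $\tau\cup\{<\}$ is \emph{order-invariant on} a $\tau$-structure $\strA$ if it has the same truth value in $(\strA,<)$ for all linear orders $<$. We write $\strA\models\varphi$ if this value is true. We only need invariance on the input structure.

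\begin{theorem}\label{thm:main}
For every $w\colon\N\to\N$ and every first-order sentence $\varphi$ about ordered coloured graphs there is an algorithm with the following property. Given a coloured graph $G$ on which $\varphi$ is order-invariant, and a $w$-bounded construction sequence for $G$ with $N$ steps, it decides whether $G\models\varphi$ in time $\Oh(N^3)$.
\end{theorem}

By the next result, this covers every class of bounded merge-width.

\begin{theorem}\label{thm:uniform}
A class $\CCC$ has bounded merge-width if and only if there is a function $w$ such that every graph in $\CCC$ has a $w$-bounded construction sequence.
\end{theorem}

For sparse inputs the decomposition can be computed.

\begin{corollary}\label{cor:sparse}
Let $\CCC$ be a class of structures whose Gaifman graphs have bounded expansion, or a graph class that is a first-order transduction of a class of bounded expansion. Every sentence that is order-invariant on all members of $\CCC$ can be evaluated on $\CCC$ in polynomial time. The degree of the polynomial is an absolute constant.
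\end{corollary}

\paragraph*{Timed structures.}
A \emph{timed structure} is a binary structure with universe $[n]$. We think of element $t$ as arriving at time $t$; the order of arrival is not one of the relations. Let $H_t$ be the subgraph of the Gaifman graph induced by $[t]$. For $c\colon\N\to\N$, the structure is \emph{$c$-narrow} if, for all $r,t$ and every $r$-ball $S$ of $H_t$, there are at most $c(r)$ different sequences
\[\bigl(\link(x,s)\bigr)_{t<s\le n}\qquad\text{with }x\in S.\]

\begin{theorem}\label{thm:technical}
For every binary signature $\tau$, every $k\in\N$ and every $c\colon\N\to\N$ there is an algorithm with the following property. Given a $c$-narrow timed $\tau$-structure $\strA$ with $n$ elements, it computes a linear order $<$ on $\strA$ and the type $\tp_k(\strA,<)$ in time $\Oh(n^3)$.
\end{theorem}

The proof uses narrowness only up to some radius $r^*$ that depends on $\tau$, $k$ and $c$.

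\paragraph*{From an order of known type to model-checking.}
Suppose that a structure is first-order definable inside a timed structure $\strA$. Any order on $\strA$ restricts to an order on it. So we can evaluate an order-invariant sentence by translating it to a sentence about $(\strA,<)$ and applying Theorem~\ref{thm:technical}. It remains to find a narrow $\strA$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:technical}]
The elements of $\strA$ are the vertices of $G$, followed by the resolving steps in their given order. Unary relations record the colours, the steps, and the positive steps. If step $i$ resolves $A_i$ with $B_i$, put $K_i=A_i\cup B_i$. For a vertex $v$ put $K_v=\{v\}$. There are three binary relations, expressing
\[v\in A_i,\qquad v\in B_i,\qquad\text{``$i$ precedes $j$ and $K_i\cap K_j\neq\emptyset$''}.\]
Distinct vertices are adjacent in $G$ exactly when the first step having them on opposite sides is positive. This is first-order expressible in $\strA$.

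If $t$ is a vertex of $G$, then $H_t$ has no edges. Let $t$ be a step, and consider the partition and the resolved graph just after it. Any two vertices of a set $K_x$ with $x\le t$ are at distance at most~$2$, and adjacent elements of $H_t$ have intersecting sets. So for an $r$-ball $S$ of $H_t$, the union of the sets $K_x$ with $x\in S$ meets at most $w(2r+2)$ parts. The sides of later steps are unions of parts. Hence the links of $x$ to later elements depend only on which parts meet $K_x$ and on whether $x$ is a step. Thus $\strA$ is $c$-narrow for $c(r)=2^{w(2r+2)+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}, assuming Theorem~\ref{thm:technical}]
Given a vertex ordering $L$, a vertex $s$ is \emph{weakly $r$-reachable} from $x$ if it is the $L$-least vertex on some $x$--$s$ path of length at most $r$. In a class of bounded expansion there is a function $g$ such that every graph has one ordering in which, for all $r$, each vertex weakly $r$-reaches at most $g(r)$ vertices~\cite{HK}. For any fixed $r^*$, an ordering that works for all $r\le r^*$ can be found in polynomial time, with $g$ independent of $r^*$. One computes an ordering for each radius by Dvo\v{r}\'ak's algorithm~\cite{Dvorak}, and combines these by the procedure in~\cite[Section~4]{HK}.

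Let $\strA$ be the incidence structure of the input. Let the tuples arrive first, followed by the original elements in the reverse order of $L$. An $r$-ball of $H_t$ is either a single tuple or contains an original element $x$. In the second case, every later element adjacent to the ball is weakly $(r+1)$-reachable from $x$. So $\strA$ is narrow.

Finally, let $G$ come from a transduction of a class of bounded expansion. By~\cite{DGP}, one can compute in time $\Oh(|V(G)|^4)$ a coloured graph, from a fixed class of bounded expansion, in which a fixed first-order interpretation defines $G$. Apply the construction above to that graph.
\end{proof}

\section{Constructing an order of known type}\label{sec:order}

In this section we prove Theorem~\ref{thm:technical}. We fix $k$, and \emph{type} means rank-$k$ type.

\subsection*{Two lemmas on types}

The first lemma recovers the type of a structure from the types of overlapping substructures, with no loss of rank.

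\begin{lemma}\label{lem:windows}
Fix vectors $\mu^1,\ldots,\mu^\beta\in\mathbb{Z}^m$, each with a coordinate greater than $2^k$. Consider binary structures $\strB$ partitioned by unary relations $C_1,\ldots,C_\beta$, and give the elements of $C_j$ the vector $\mu^j$. Assume that the vectors of adjacent elements differ by at most $1$ in each coordinate. For $a\in[m]$, let $\strB_a$ be induced by the elements whose $a$-th coordinate is positive. Then the types of $\strB_1,\ldots,\strB_m$ determine the type of $\strB$.
\end{lemma}

\begin{proof}
By splitting quantifiers into cases, we may let each variable range over one set $C_j$. Define the \emph{diameter} of a formula as the largest $\ell_\infty$-distance between the vectors of two of its variables, free or bound. We claim that on these structures every formula of rank at most $i$ is equivalent to a Boolean combination of formulas of rank at most $i$ and diameter at most $2^i$.

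An atomic formula has diameter at most $1$ or is false. For $\exists y\,\psi$, apply induction to $\psi$ and pass to disjunctive normal form. Distribute the quantifier over the disjunction, and move the conjuncts in which $y$ is not free out of its scope. The remaining conjuncts all contain $y$, so the diameter at most doubles. This proves the claim.

In a sentence of diameter at most $2^k$, all variables range within a single $\strB_a$.
\end{proof}

The second lemma hides arbitrary permutations. Fix a number $\beta$ and a finite set $\Lambda$ of \emph{labels}, where each label $\lambda$ comes with a partial map $f_\lambda\colon[\beta]\to[\beta]$. Consider a finite set of labelled \emph{items}. An item $i$ with label $\lambda$ has a \emph{handle} $(i,j)$ for each $j$ in the domain of $f_\lambda$, and the \emph{target} of this handle is $f_\lambda(j)$. An \emph{arrangement} of the items consists of one linear order for each target, on the handles with that target.

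We view an arrangement as a structure on its handles. It has these orders, the relation of belonging to the same item, and unary relations giving $\lambda$ and $j$. The \emph{sum} $P+Q$ is the disjoint union of $P$ and $Q$, with $P$ preceding $Q$ in each order.

\begin{lemma}\label{lem:hide}
There is a number $h$ with the following property. For every finite set of labelled items there are arrangements $P,Q$ of two disjoint subsets, together using fewer than $h$ items of each label, such that
\[P+Z+Q\equiv_k P+Q\]
for every arrangement $Z$ of the remaining items. Up to isomorphism, $P$ and $Q$ depend only on the numbers of items with each label, truncated at $h$.
\end{lemma}

\begin{proof}
For $\Lambda'\subseteq\Lambda$, the types of arrangements with labels in $\Lambda'$ form a finite monoid under sum. We write it multiplicatively. It satisfies $x^p=x^{p+1}$ for $p=2^k$, by the usual Ehrenfeucht--Fra\"iss\'e strategy for linear orders, played on the summands.

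Let $e$ be the $p$-th power of a product of all elements of the monoid. Then $e^2=e$. We show that $exe=e$ for all $x$. Put $y=exe$. Since $y$ is a factor of $e$, we can write $e=uyv=u\,e\,(xev)$. Iterating this gives
\[e=u^pe(xev)^p=u^pe(xev)^{p+1}=exev=yev.\]
Iterating once more gives $e=y^pev^p=y^{p+1}ev^p=ye=y$.

Fix an arrangement $U_{\Lambda'}$ of type $e$. Let $h$ exceed twice the number of items of every $U_{\Lambda'}$. Given a set of items, let $\Lambda'$ consist of the labels that occur at least $h$ times. Let $Y$ be a fixed arrangement of all items with other labels. Take $P=Y+U_{\Lambda'}$ and $Q=U_{\Lambda'}$.
\end{proof}

\subsection*{Tiles}

Let $\strA$ be $c$-narrow. From now on, \emph{bounded} means bounded in terms of $\tau$, $k$, $c$ and the radii under discussion. We may assume that $n$ is adjacent to all other elements. Indeed, adding such a last element by means of fresh relations preserves narrowness, and the type of the larger ordered structure determines the type we want. Put
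\[\rho=2^k+1\qquad\text{and}\qquad R=\rho+1.\]

The \emph{calendar} $\Cal(x)$ of an element $x$ is the set of times $t\ge x$ such that $x$ and $t$ are at distance at most $R$ in $H_t$. It contains $x$ and $n$. The $R$-ball around $x$ in $H_t$ changes only at these times. For $t\ge x$, let $\last_t(x)$ be the largest entry of $\Cal(x)$ that is at most $t$. Equivalently, it is the largest element of this ball.

For $e<d$, consider the elements $x$ for which $e$ and $d$ are consecutive in $\Cal(x)\cup\{n+1\}$. If there are any, we call $T=(e,d)$ a \emph{tile}, and these elements form its \emph{core}. The tile is \emph{born} at $e$, \emph{dies} at $d$, and is \emph{alive} at the times $t$ with $e\le t<d$. Its \emph{domain} $D(T)$ is the set of elements at distance at most $\rho$ from the core in $H_e$. The following facts are immediate.
\begin{itemize}
\item The domain lies in the $2R$-ball around $e$ in $H_e$.
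\item While $T$ is alive, distances up to $R$ from its core are the same in $H_t$ as in $H_e$.
\item The cores of the tiles alive at $t$ partition $[t]$.
\end{itemize}

Call a function $g(x,s)$, defined for $x<s\le n$, \emph{tame} if for every $t$ and every $r$-ball $S$ of $H_t$ there are boundedly many sequences $(g(x,s))_{s>t}$ with $x\in S$. Narrowness says that $\link$ is tame.

\begin{claim}\label{cl:tame}
The following functions of $(x,s)$ are tame:
\begin{enumerate}
\item[(a)] whether $s\in\Cal(x)$;
\item[(b)] the list of tiles born at $s$ whose domain contains $x$, with the distances from $x$ to their cores.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $t$. For $x,y\le t$, write $x\sim_0y$ if $x$ and $y$ have the same links to all elements after $t$. Write $x\sim_{j+1}y$ if $x\sim_jy$ and their neighbourhoods in $H_t$ meet the same $\sim_j$-classes. By induction on $j$, an $r$-ball of $H_t$ meets boundedly many $\sim_j$-classes.

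Let $x\sim_jy$ and $s>t$. A walk $x=x_0,\ldots,x_\ell$ in $H_s$ with $\ell\le j$ can be copied, step by step, to a walk $y=y_0,\ldots,y_\ell$ in $H_s$ such that for each $i$ either $x_i=y_i$, or $x_i,y_i\le t$ and $x_i\sim_{j-i}y_i$. Copying walks that end in $s$ shows that the $\sim_R$-class of $x$ determines its calendar after $t$. This proves (a). Copying walks that end in the core of a tile born at $s$ now shows that the $\sim_{2R}$-class of $x$ determines (b) for all $s>t$.
\end{proof}

By (a), boundedly many tiles are born at any one time. Applying (a) to core elements also gives:
\begin{itemize}
\item[$(\dagger)$] The tiles alive at $t$ whose domains meet a given $r$-ball of $H_t$ have boundedly many different times of death.
\end{itemize}
Two distinct tiles \emph{conflict} if they are alive at a common time and their domains intersect.

\begin{claim}\label{cl:colour}
The tiles can be coloured with a bounded number $m$ of colours so that conflicting tiles receive different colours.
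\end{claim}

\begin{proof}
We first prove the following by induction on $\ell\le\rho$. Let $e\le t$, and let $S$ be an $r$-ball of $H_e$. Then, as $u$ ranges over the elements within distance $\ell$ of $S$ in $H_t$, there are boundedly many values $\last_t(u)\ge e$.

Let $S'$ be the concentric $(r+\ell)$-ball of $H_e$. The elements $u\in S'$ give boundedly many values by Claim~\ref{cl:tame}(a). For any other $u$, a shortest path from $S$ to $u$ leaves $H_e$, say first along an edge $yz$ with $y\in S'$ and $z>e$. Let $e'$ be the largest neighbour of $y$ in $H_t$, so that $e'\ge z$. By narrowness there are boundedly many possibilities for $e'$. Since $e'$ is within distance $\ell+1\le R$ of $u$, we have $\last_t(u)\ge e'$. Moreover, $z$ lies in the $2$-ball around $e'$ in $H_{e'}$, and $u$ is within distance $\ell-1$ of $z$. So the induction hypothesis applies.

Now consider pairwise conflicting tiles. Their lifetimes are intervals, so all of them are alive at some time $t$. Let $T$ be one that is born first, at time $e$. Each of the others has a core element $u$ within distance $\rho$ of $D(T)$, and is born at $\last_t(u)\ge e$. There are boundedly many such times of birth. Hence cliques in the conflict graph have bounded size.

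We colour each induced subgraph of the conflict graph by induction on its clique number. Order the tiles by birth, breaking ties arbitrarily. Let the \emph{class} of $T$ consist of the tiles whose closed neighbourhood in the subgraph has $T$ as its last member. All members of this class other than $T$ are neighbours of $T$. So by induction each class can be properly coloured with boundedly many colours.

Let $T$ be born at $t$. Suppose that a member of its class conflicts with a member $T_1$ of the class of a later tile $T'$. Then $T_1$ is not later than $T$, and $D(T_1)$ lies in the $10R$-ball around $t$ in $H_t$. The tiles born after $t$ that conflict with $T_1$ are determined by the death of $T_1$ and by the set of sequences from Claim~\ref{cl:tame}(b) that occur in $D(T_1)$. By $(\dagger)$ there are boundedly many possibilities for these data. The tile $T'$ is either born at $t$, or is the last of those tiles that belongs to the subgraph. So each class is adjacent to boundedly many later classes. Colour the classes greedily from last to first, and combine this with the colourings inside the classes.
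\end{proof}

Fix such a colouring, and call a tile of colour $a$ an \emph{$a$-tile}. An element $x\le t$ lies in the domain of at most one $a$-tile alive at $t$, which we call the \emph{$a$-tile of $x$ at $t$}. Let $\mu_{a,t}(x)$ be $\rho$ minus the distance from $x$ to the core of this tile, or $-1$ if there is no such tile. The function $\mu_{a,t}$ changes by at most $1$ along each edge of $H_t$. If $\mu_{a,t}(x)\ge1$, then all neighbours of $x$ in $H_t$ have the same $a$-tile as $x$. For every $x\le t$ there is a colour $a$ with $\mu_{a,t}(x)=\rho$.

\subsection*{Blocks and groups}

Let $Z^0_t$ be the union of the domains of the tiles born at $t$. Then $t\in Z^0_t$ and $Z^0_n=[n]$. For $a=1,\ldots,m$ in turn, call an $a$-tile \emph{active at $t$} if it is alive at $t-1$ and its domain meets $Z^{a-1}_t$. Obtain $Z^a_t$ from $Z^{a-1}_t$ by adding the domains of these tiles. The set $Z^m_t$ lies in the $(4m+2)R$-ball around $t$ in $H_t$. Since the $a$-tiles alive at $t-1$ have disjoint domains, we have:
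\begin{itemize}
\item[$(\ddagger)$] If $x$ has an $a$-tile at $t-1$, then this tile is active at $t$ if and only if $x\in Z^a_t$.
\end{itemize}

For $x<s$, the \emph{record of $x$ at $s$} consists of the following data:
\begin{itemize}
\item $\link(x,s)$ and the list from Claim~\ref{cl:tame}(b);
\item for $0\le a\le m$, whether $x\in Z^a_s$;
\item for $1\le a\le m$, the value $\mu_{a,s-1}(x)$ and the time of death of the $a$-tile of $x$ at $s-1$, if there is one.
\end{itemize}

\begin{claim}\label{cl:record}
The record is a tame function.
\end{claim}

\begin{proof}
The first item is tame, and it determines membership in $Z^0_s$. We treat the entries for $a\ge1$ by induction on $a$. Let $x$ range over an $r$-ball of $H_t$, and let $s>t$.

If the $a$-tile of $x$ at $s-1$ is born after $t$, then the sequence of $x$ from Claim~\ref{cl:tame}(b) identifies it. This determines its death, whether it is active at $s$, and $\mu_{a,s-1}(x)$.

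Otherwise the tile, if it exists, is the $a$-tile $T$ of $x$ at $t$. There are boundedly many possibilities for $\mu_{a,t}(x)$ and, by $(\dagger)$, for the death of $T$. The times after $t$ at which $T$ is active are determined by its death and by the sets $\{s>t: y\in Z^{a-1}_s\}$ with $y\in D(T)$. These elements $y$ lie in the concentric $(r+4R)$-ball, so by induction there are boundedly many possibilities.

Finally, $x\in Z^a_s$ if and only if $x\in Z^{a-1}_s$ or the $a$-tile of $x$ at $s-1$ is active at $s$.
\end{proof}

The \emph{blocks of time $t$} are $\{t\}$ and the classes of $Z^m_t\setminus\{t\}$ under having equal records at all times $s\ge t$. Blocks of different times are regarded as different objects. Given the records of $x$ after $t$, its record at $t$ has boundedly many possible values, because each time of death in it is either $t$ or appears again at $t+1$. So by Claim~\ref{cl:record} there is a bound $\beta$ on the number of blocks of one time. We number these blocks by elements of $[\beta]$.

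A block of time $t$ is an \emph{$a$-block} if it lies in $Z^a_t$. Thus a $b$-block is also an $a$-block for all $a\ge b$. If a block meets a block of a later time, then it is contained in it. Define the \emph{$a$-parent} of an $a$-block of time $t<n$ as the earliest later $a$-block containing it. This makes the $a$-blocks a forest. Its roots are the blocks of time $n$, and its leaves are the blocks $\{t\}$ of time $t$. Every $a$-block that is not a leaf is the disjoint union of its \emph{$a$-children}. The domain of a tile born at $t$ is a union of $0$-blocks of time $t$, which we call the \emph{ports} of the tile.

There are two kinds of \emph{$a$-group of time $t$}. A \emph{new} group consists of a single $a$-tile born at $t$. An \emph{active} group is a class of the $a$-tiles active at $t$, under having the same time of death and being active at the same later times. By $(\ddagger)$ and the definition of records, the union of the domains in a group is a union of $a$-blocks of time $t$. We call them the \emph{handles} of the group. In particular, there are boundedly many groups of each time.

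Let $\Gamma$ be an $a$-group of time $z$ whose tiles are active at some later time, and let $t$ be the first such time. These tiles lie in a single active group of time $t$, the \emph{parent} of $\Gamma$. Every active group is the disjoint union of its children. By $(\ddagger)$, no $a$-block of a time strictly between $z$ and $t$ meets a handle of $\Gamma$. This gives the following.

\begin{claim}\label{cl:handles}
The $a$-children of the handles of an active $a$-group are exactly the handles of its children.
\end{claim}

The tiles of a group that has a parent are alive at the time of that group. Hence a block is a handle of at most one $a$-group that has a parent.

\subsection*{The order}

Let $<_{m+1}$ be a linear order of $[n]$ in which all blocks are intervals, obtained by traversing the forest of $m$-blocks. For each colour $a$ we will give every non-root $a$-block an integer \emph{$a$-priority}. For $a=m,\ldots,1$, obtain $<_a$ from $<_{a+1}$ by sorting the $a$-children of every $a$-block by $a$-priority. Children of equal priority keep their relative order, and so do the roots. All $a$-blocks, and hence all $(a-1)$-blocks, are intervals of $<_a$, so this is well defined. The algorithm outputs~$<_1$.

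The priorities are chosen from the types of certain structures, which we now define. Let $\strA_t$ be the substructure induced by $Z^0_t$, expanded by a unary relation for each block number and by the restriction of $<_1$ to pairs lying in one block of time $t$. The type of $\strA_n$ and the order of the roots determine $\tp_k(\strA,<_1)$.

The \emph{state} $\strS(\Gamma)$ of an $a$-group $\Gamma$ of time $t$ is the disjoint union of the substructures induced by the domains of its tiles, expanded as follows.
\begin{itemize}
\item For each $j\in[\beta]$, a unary relation marks the handle with number $j$.
\item For each $b\in[a]$ there is a relation $\prec_b$. If $x,y$ lie in one port of a tile of $\Gamma$, then $x\prec_by$ means $x<_1y$. Otherwise it means that some $b$-block of time at most $t$ contains both elements and that $x<_by$.
\item For each $b\in[a-1]$, unary relations record for each element the $b$-tag, defined below, of the latest $b$-block of time at most $t$ containing it.
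\end{itemize}
Two distinct elements are $\prec_b$-comparable exactly when they share a $b$-block of time at most $t$.

Suppose that $\Gamma$ has a parent. The \emph{label} of $\Gamma$ consists of the type of its state and the map sending the number of each handle to the number of its $a$-parent. Let $\Lambda_a$ be the set of all pairs of a type in the signature of these states and a partial map $[\beta]\to[\beta]$. Let $h_a$ be the number that Lemma~\ref{lem:hide} provides for $\Lambda_a$.

Among the children of the parent of $\Gamma$, list those with the same label as $\Gamma$ in order of time, breaking ties in a fixed way. The \emph{ticket} of $\Gamma$ is its position in this list, truncated at $h_a$. The \emph{$a$-tag} of a handle of $\Gamma$ consists of the label of $\Gamma$, the ticket of $\Gamma$, and the number of the handle. All other $a$-blocks have a blank $a$-tag.

States of colour $a$ mention only tags of smaller colours. So these definitions can be made for $a=1,\ldots,m$ in turn, and all signatures, label sets and tag sets are bounded. Note also that a ticket does not depend on groups of later times.

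\begin{claim}\label{cl:rounds}
The priorities can be chosen in rounds $t=1,\ldots,n$ as follows. Round $t$ fixes the $a$-priorities of the $a$-children of the $a$-blocks of time $t$, for all $a$. It computes the type of $\strA_t$, the types of the states of all groups of time $t$, and the tags of all blocks of time $t$. The results are correct whatever priorities are chosen in later rounds.
\end{claim}

\begin{proof}
Round $t$ has three steps.

\smallskip\noindent\emph{Step 1: active groups.}
We treat $a=1,\ldots,m$ in turn. Let $\Gamma$ be an active $a$-group of time $t$. The labels and tickets of its children are known. By Claim~\ref{cl:handles}, the order $<_a$ inside the handles of $\Gamma$ defines an arrangement $I$ whose items are these children.

Take $P$ and $Q$ from Lemma~\ref{lem:hide}, using for each label the children with the smallest tickets. These tickets are less than $h_a$, so the tags identify the children used. Give the handles in $P$ negative priorities, increasing along each order of $P$. Likewise, give the handles in $Q$ increasing positive priorities. Do this for every active $a$-group, and give priority $0$ to all other $a$-children of $a$-blocks of time $t$. For each $a$-block $B$ of time $t$, the priority of an $a$-child of $B$ is then a known function $\pi_{a,B}$ of its $a$-tag.

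Whatever $<_{a+1}$ turns out to be, $I$ has the form $P+Z+Q$. So we know the type of $I$.

Form the disjoint union of the states of the children, and mark each element with the label of its child. Extend $\prec_a$ by comparing elements of different handles as $I$ compares those handles. The type of this structure is determined by the type of $I$. Indeed, to answer a move in the Ehrenfeucht--Fra\"iss\'e game, Duplicator first uses her strategy for the arrangements to select a handle. This pairs up items with equal labels, consistently throughout the play. She then uses her strategy for the two paired states to select an element of the handle.

The handles of $\Gamma$ are definable without quantifiers from the labels and the old handle numbers. It remains to extend $\prec_b$ for $b=a-1,\ldots,1$. The pairs that become comparable at time $t$ are the previously $\prec_b$-incomparable pairs $x\ne y$ lying in a handle $B$ of $\Gamma$ that is a $b$-block. Such $x,y$ lie in different ports and in different $b$-children of $B$. The tags $g_x,g_y$ of these $b$-children are recorded in the old states. So $x\prec_by$ holds if and only if
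\[\pi_{b,B}(g_x)<\pi_{b,B}(g_y),\qquad\text{or}\qquad \pi_{b,B}(g_x)=\pi_{b,B}(g_y)\ \text{ and }\ x\prec_{b+1}y,\]
where $\prec_{b+1}$ has already been extended. This definition is quantifier-free. We now know the type of $\strS(\Gamma)$, except that it still carries the old tags.

\smallskip\noindent\emph{Step 2: the type of $\strA_t$.}
The vector $(\mu_{a,t-1})_{a\in[m]}$ is constant on each block in $X=Z^0_t\setminus\{t\}$, and the order of $\strA_t$ relates only elements of one block. So Lemma~\ref{lem:windows} applies to the substructure of $\strA_t$ induced by $X$. It asks for the types of the substructures induced by the sets
\[X_a=\{x\in X:\mu_{a,t-1}(x)\ge1\}.\]
By $(\ddagger)$, the set $X_a$ is a union of handles of active $a$-groups. Elements of $X_a$ that are adjacent in $\strA$ lie in the domain of one active $a$-tile. On each handle, $\prec_1$ agrees with $<_1$. Hence the substructure on $X_a$ is a disjoint union of boundedly many structures, each defined without quantifiers in a structure from Step~1. This gives the type for $X$. Since $\link(x,t)$ is constant on each block, we also obtain the type of $\strA_t$.

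\smallskip\noindent\emph{Step 3: new groups and tags.}
Apart from its tags, the state of a new group is defined without quantifiers in $\strA_t$. Again treat $a=1,\ldots,m$ in turn. For $b<a$, the $b$-tags of the blocks of time $t$ are already known. In each $a$-group of time $t$, write these tags on the handles that are $b$-blocks, replacing any old $b$-tags there. This is a quantifier-free operation. We obtain the types of the states, then the labels and tickets, and finally the $a$-tags of time $t$.
\end{proof}

After round $n$ we know all priorities, and hence $<_1$, as well as $\tp_k(\strA,<_1)$.

For the running time, note that there are $\Oh(n)$ tiles, blocks and groups. Calendars and domains require $\Oh(n)$ breadth-first searches. The conflict graph, its colouring, the sets $Z^a_t$ and the records can be computed from their definitions in time $\Oh(n^3)$. Blocks and groups are found within the same bound, by computing for each pair of elements, and for each pair of tiles, the last time at which they differ. Every operation on types is a lookup in a table of bounded size. This completes the proof of Theorem~\ref{thm:technical}.\qed

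\section{Constructing one sequence for all radii}\label{sec:uniform}

In this section we prove Theorem~\ref{thm:uniform}. Only the ``only if'' direction needs a proof. We first show that any chain of vertex sets gives a construction sequence. We then build one chain that satisfies the requirements of all radii.

For $S\subseteq V(G)$, let $\Qq_S$ be the partition in which the vertices of $S$ are singletons and the other vertices are grouped by their neighbourhoods in $S$. A \emph{$\Qq$-flip} of $G$ arises by complementing the adjacency between some pairs of parts of the partition $\Qq$, where the two parts may be equal. We use the following known facts.

\begin{lemma}[{\cite{Sep}; part (b) originates in \cite{BDG}}]\label{lem:flips}\leavevmode
\begin{enumerate}
\item[(a)] Every graph or its complement has diameter at most $3$. For every bipartite graph one of the following holds: it or its bipartite complement has diameter at most $6$; it is the disjoint union of two bicliques; or one side contains both an isolated vertex and a vertex adjacent to the whole other side.
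\item[(b)] Let $G$ have VC-dimension at most $d$, and let $G'$ be a flip of $G$ for a partition with $p$ parts. There are a set $D$ of $\Oh(dp^2)$ vertices and a $\Qq_D$-flip of $G$ in which the ends of every edge are at distance at most $5$ in $G'$.
\end{enumerate}
\end{lemma}

\subsection*{From a chain of sets to a sequence}

Let $\Qq$ be a partition of $V(G)$. For parts $A,B$, possibly equal, let $G[A,B]$ consist of the edges between $A$ and $B$, and let $\overline G[A,B]$ consist of the non-edges. Define a graph $F(\Qq)$ by joining distinct $u\in A$ and $v\in B$ if they are at distance at most $6$ in both $G[A,B]$ and $\overline G[A,B]$. Such vertices are at distance at most $6$ in every $\Qq$-flip of $G$.

Call two distinct parts \emph{split} if $G[A,B]$ is the disjoint union of two bicliques with nonempty sides. Refine $\Qq$ to a partition $\Qq^+$ by keeping $u,u'\in A$ together if, for every other part $B$:
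\begin{itemize}
\item $u$ is adjacent to all of $B$ exactly when $u'$ is, and to none of $B$ exactly when $u'$ is;
\item if $A,B$ are split, then $u$ and $u'$ have the same neighbours in $B$.
\end{itemize}

\begin{claim}\label{cl:canonical}
Between any two parts of $\Qq^+$, possibly equal, the pairs outside $F(\Qq)$ are all edges or all non-edges. If $\Qq_1$ refines $\Qq_2$, then $F(\Qq_1)\subseteq F(\Qq_2)$ and $\Qq_1^+$ refines $\Qq_2^+$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:flips}(a) to $G[A,B]$. If it has diameter at most $6$, then all its non-edges are in $F(\Qq)$, and symmetrically for the complement. If $A,B$ are split, then adjacency is constant between any two of their refined parts. In the remaining case one side, say $A$, contains a vertex adjacent to all of $B$ and a vertex adjacent to none of $B$. A vertex of $A$ of neither kind is then within distance $3$ of every vertex of $B$ in both graphs. So it is joined to all of $B$ in $F(\Qq)$. This proves the first statement.

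The inclusion $F(\Qq_1)\subseteq F(\Qq_2)$ is immediate. Let $u,u'$ lie in one part of $\Qq_1^+$, inside $A_1\in\Qq_1$ and $A_2\in\Qq_2$. The first condition in the definition passes to unions of parts. Suppose that $A_2,B_2$ are split and that $u,u'$ have different neighbourhoods in $B_2$. These neighbourhoods are then complementary. Take a part $B_1\subseteq B_2$ of $\Qq_1$. By the first condition, both $u$ and $u'$ have neighbours in $B_1$. Hence $A_1,B_1$ are split, which contradicts the second condition.
\end{proof}

\begin{claim}\label{cl:chain}
Let $V(G)=S_0\supseteq S_1\supseteq\dots\supseteq S_L=\emptyset$. Suppose that for all $r$ and $j<L$, every $r$-ball of $F(\Qq_{S_{j+1}})$ meets at most $w(r)$ parts of $\Qq_{S_j}^+$. Then $G$ has a $w$-bounded construction sequence.
\end{claim}

\begin{proof}
We pass through the partitions $\Qq^+_{S_j}$ in turn. We maintain that the resolved pairs lie in $F(\Qq_{S_j})$, and that the unresolved pairs between any two parts are all edges or all non-edges.

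To advance, resolve each pair of parts all of whose vertex pairs lie in $F(\Qq_{S_{j+1}})$. Then merge to $\Qq^+_{S_{j+1}}$. Every pair of old parts that was not resolved contains a vertex pair outside $F(\Qq_{S_{j+1}})$, so Claim~\ref{cl:canonical} shows that the invariant is kept. At the end there is one part, and we resolve it with itself. The bound on the width follows from the assumption.
\end{proof}

\subsection*{A forest for each radius}

Let $G\in\CCC$ have $n$ vertices. Fix $r\ge1$, and put $q=30r$ and $\alpha=2q+4$. In this section, \emph{bounded} means bounded in terms of $\CCC$ and $r$ only.

Fix a construction sequence for $G$ whose radius-$(11q+2)$ width is bounded. Let $\Pp_t$ and $F_t$ be its partition and resolved graph after step $t$. If step $t$ resolves $A$ with $B$, let $\delta_t(x)$ be the distance from $x$ to $A\cup B$ in $F_t$. We use $\delta_t$ only for resolving steps.

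\begin{claim}\label{cl:definer}
For each resolving step $t$ there is a set $D_t$ of bounded size with the following property. If $D_t\subseteq S$ and $\delta_t(x)\le10q$, then the $r$-ball around $x$ in $F(\Qq_S)$ lies in the $q$-ball around $x$ in $F_{t-1}$.
\end{claim}

\begin{proof}
The set $M=\{y:\delta_t(y)\le11q\}$ meets boundedly many parts of $\Pp_{t-1}=\Pp_t$. Keep these parts. Group the other parts according to whether their pairs outside $F_{t-1}$ to each kept part are edges or non-edges, deciding arbitrarily if there are no such pairs. The resulting partition has bounded size. It admits a flip $G'$ in which every edge with an end in $M$ belongs to $F_{t-1}$. So every path of length at most $q$ from $x$ in $G'$ is a path in $F_{t-1}$.

Take $D_t$ and a flip $G''$ from Lemma~\ref{lem:flips}(b). The graph $G''$ is also a $\Qq_S$-flip. Hence the ends of an edge of $F(\Qq_S)$ are at distance at most $6$ in $G''$, and at most $30$ in $G'$.
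\end{proof}

Let $k_r\ge1$ be a bound on the sizes of the sets $D_t$.

For each resolving step $t$, partition $\{x:\delta_t(x)\le\alpha\}$ according to the set $\{s>t:\delta_s(x)\le\alpha\}$. Call the classes the \emph{nodes of step $t$}. Their number is bounded. To see this, follow a shortest path witnessing $\delta_s(x)\le\alpha$ until it ends or is about to use an edge outside $F_t$. Later steps treat all vertices of a part of $\Pp_t$ alike, so the vertex reached can be replaced by any vertex of its part. Hence the class of $x$ is determined by its distances, up to $\alpha$, to the parts of $\Pp_t$ in $F_t$. Only boundedly many parts come this close to $\{x:\delta_t(x)\le\alpha\}$.

Add a \emph{leaf} $\{v\}$ for each vertex $v$, regarded as earlier than all steps. If a leaf or node meets a later node, then it is contained in it. Taking the earliest such node as its parent, we obtain a forest $\mathcal{T}_r$.

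Let $S\subseteq V(G)$, and suppose that some inner nodes of $\mathcal{T}_r$ are \emph{marked}. The \emph{tokens} are the marked nodes and the leaves $\{v\}$ with $v\in S$. The \emph{load} of an unmarked node or leaf $\nu$ is the number of tokens in its subtree that are not separated from $\nu$ by another marked node.

\begin{claim}\label{cl:load}
Suppose that all loads are at most $\lambda$, and that $S'$ contains $D_t$ for every step $t$ that has a marked node. Then the number of parts of $\Qq_S^+$ met by an $r$-ball of $F(\Qq_{S'})$ is bounded in terms of $\CCC$, $r$ and $\lambda$.
\end{claim}

\begin{proof}
In this proof, bounds may also depend on $\lambda$. Let $X$ be the $r$-ball around $u$, and let $J$ be the set of steps with a marked node. Let $t$ be the first step in $J$ with $\delta_t(u)\le10q$. If there is none, let $t$ be one more than the length of the sequence, so that $F_{t-1}$ is complete. By Claim~\ref{cl:definer}, $X$ lies in the $q$-ball around $u$ in $F_{t-1}$. Moreover,
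\begin{equation}\label{eq:far}
\delta_s(x)>9q\qquad\text{for all $x\in X$ and all $s\in J$ with $s<t$.}
\end{equation}
Otherwise Claim~\ref{cl:definer}, applied to $x$, would give $\delta_s(u)\le10q$.

Let $W$ be the $(q+2)$-ball around $u$ in $F_{t-1}$. We may assume $W\ne\{u\}$. Let $e<t$ be the last resolving step with $\delta_e(u)\le q+2$. Then $e\notin J$, and $W$ is also the $(q+2)$-ball around $u$ in $F_e$. So $\delta_e\le\alpha$ on $W$, and $W$ is covered by the nodes of step $e$. These nodes are unmarked, so their loads are at most $\lambda$. Hence there is a bounded set $J_0\subseteq J$ of steps before $t$ such that all but boundedly many $y\in S\cap W$ satisfy $\delta_s(y)\le\alpha$ for some $s\in J_0$.

Let $Y$ consist of the vertices $y$ within distance $q+1$ of $u$ in $F_{t-1}$ that satisfy $\delta_s(y)>\alpha+1$ for all $s\in J_0$. By~\eqref{eq:far}, $X\subseteq Y$. We make two observations.

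First, the vertices of $S$ have boundedly many different neighbourhoods in $Y$. A vertex outside $W$ has no $F_{t-1}$-edge to $Y$. Its adjacency to $Y$ is therefore constant on each of the boundedly many parts of $\Pp_{t-1}$ that meet $Y$. A vertex $y$ with $\delta_s(y)\le\alpha$ for some $s\in J_0$ has no $F_s$-edge to $Y$. Its neighbourhood in $Y$ is therefore determined by $s$ and by its part in $\Pp_s$, for which there are boundedly many choices. Only boundedly many vertices of $S$ are of neither kind, and they include $S\cap Y$. It follows that $Y$ meets boundedly many parts of $\Qq_S$.

Second, the vertices outside $Y$ have boundedly many different neighbourhoods in $X$. Such a vertex $y$ either has no $F_{t-1}$-edge to $X$, or satisfies $\delta_s(y)\le\alpha+1$ for some $s\in J_0$. In the latter case it has no $F_s$-edge to $X$, by~\eqref{eq:far}. So the same argument applies. It follows that the vertices of $X$ have boundedly many different neighbourhoods outside $Y$.

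The part of $x\in X$ in $\Qq^+_S$ is determined by its part in $\Qq_S$, by its neighbourhood outside $Y$, and by constantly many bits for each part of $\Qq_S$ that meets $Y$. The claim follows.
\end{proof}

\subsection*{Balancing all radii at once}

Marking nodes for one radius adds vertices to the chain, and this raises the loads for the other radii. We control this by an amortisation argument like the one for splitting nodes in a B-tree.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $\lambda_r=2^{r+4}k_r$. Start with $S_0=V(G)$ and $S_j=\emptyset$ for $j\ge1$. For each $r\ge1$ and $j\ge0$, take a separate copy of $\mathcal{T}_r$. It is initially unmarked, and its loads are measured with respect to $S_j$. A \emph{cell} is a component of a copy after deleting its marked nodes. The load of a cell is the load of its top node, which is the largest load in the cell.

Repeat the following while some copy $(r,j)$ has a cell of load $\ell>\lambda_r$. Mark a lowest node of the cell whose load exceeds $\ell/2$. This is an inner node, say of step $t$. Add the set $D_t$ for radius $r$ to each of $S_1,\ldots,S_{j+1}$. The sets $S_j$ remain nested.

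We bound the number of marks in the copy $(r,j)$. Let $\Phi$ be the sum, over its cells, of $\max(0,\text{load}-\lambda_r/2)$. Adding a vertex to $S_j$ increases $\Phi$ by at most $1$. Marking replaces a cell of load $\ell$ by cells of load at most $\ell/2+1$ each, and of total load at most $\ell+1$. If at most one new cell has load above $\lambda_r/2$, then $\Phi$ decreases by at least $\ell/2-1$. If at least two do, then $\Phi$ decreases by at least $\lambda_r/2-1$. In both cases the decrease is at least $\lambda_r/4$. So at every moment the copy has at most $4|S_j|/\lambda_r$ marks. This holds in particular just after a marking and before the addition of $D_t$.

It follows by induction that $|S_j|\le2^{-j}n$ for all $j$ throughout. Indeed, if this holds before an iteration, then after it we have, for $j\ge1$,
\[|S_j|\ \le\ \sum_{i\ge j-1}\ \sum_{r\ge1}k_r\cdot\frac{4\cdot2^{-i}n}{\lambda_r}\ =\ \sum_{i\ge j-1}\frac{2^{-i}n}{4}\ =\ 2^{-j}n.\]
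The same estimate shows that there are at most $n$ marks in total. So the process stops, and $S_j$ is empty for $j>\log_2n$.

At the end, Claim~\ref{cl:load} applies to every copy $(r,j)$, with $S=S_j$, $S'=S_{j+1}$ and $\lambda=\lambda_r$. It gives a bound $w(r)$ that depends only on $\CCC$ and $r$. Put $w(0)=1$ and apply Claim~\ref{cl:chain}.
\end{proof}

\section{Conclusion}

Every order-invariant first-order sentence can be evaluated efficiently on every class of bounded merge-width, given a suitable construction sequence. This answers the question of~\cite{source} on order-invariance in the non-uniform sense, and does so well beyond bounded expansion.

We do not know whether a single algorithm can take the sentence as part of its input. The obstacle is Lemma~\ref{lem:hide}. The arrangement $U_{\Lambda'}$ contains a representative of every type realised by a finite arrangement, and we have no computable bound on its size.

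As in the algorithm of~\cite{DT} for plain FO, the general result takes a construction sequence as part of the input. An efficient way to compute the sequences of Theorem~\ref{thm:uniform} would remove this assumption.

\begin{thebibliography}{99}\small

\bibitem{Aoki} D.~R. Aoki. Order-invariant CFO contains local-order-invariant FO. arXiv:2611.01501, 2026.

\bibitem{BG} B.~Bednarczyk and J.~Grange. About the expressive power and complexity of order-invariance with two variables. \emph{Log. Methods Comput. Sci.} 21(1), 2025.

\bibitem{BS} M.~Benedikt and L.~Segoufin. Towards a characterization of order-invariant queries over tame graphs. \emph{J. Symb. Log.} 74(1), 2009.

\bibitem{BonGen} M.~Bonamy and C.~Geniet. $\chi$-boundedness and neighbourhood complexity of bounded merge-width graphs. Preprint, 2025.

\bibitem{Sep} \'E.~Bonnet, S.~Braunfeld, I.~Eleftheriadis, C.~Geniet, N.~M\"ahlmann, M.~Pilipczuk, W.~Przybyszewski and S.~Toru\'nczyk. Separability properties of monadically dependent graph classes. ICALP 2025. arXiv:2505.11144.

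\bibitem{BDG} \'E.~Bonnet, J.~Dreier, J.~Gajarsk\'y, S.~Kreutzer, N.~M\"ahlmann, P.~Simon and S.~Toru\'nczyk. Model checking on interpretations of classes of bounded local cliquewidth. LICS 2022.

\bibitem{TW2} \'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e and R.~Watrigant. Twin-width II: small classes. SODA 2021.

\bibitem{TW4} \'E.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomass\'e and S.~Toru\'nczyk. Twin-width IV: ordered graphs and matrices. \emph{J. ACM} 71(3), 2024.

\bibitem{TW1} \'E.~Bonnet, E.~J. Kim, S.~Thomass\'e and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{J. ACM} 69(1), 2022.

\bibitem{DDGT} K.~Drabik, M.~Dumas, C.~Geniet and S.~Toru\'nczyk. Variants of merge-width and applications. Preprint, 2026.

\bibitem{DGP} J.~Dreier, J.~Gajarsk\'y and M.~Pilipczuk. Efficient reversal of transductions of sparse graph classes. Preprint, 2026.

\bibitem{DMT} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.

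\bibitem{DT} J.~Dreier and S.~Toru\'nczyk. Merge-width and first-order model checking. STOC 2025.

\bibitem{Dvorak} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.} 34(5), 2013.

\bibitem{DKT} Z.~Dvo\v{r}\'ak, D.~Kr\'al' and R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM} 60(5), 2013.

\bibitem{journal} K.~Eickmeyer, J.~van den Heuvel, K.~Kawarabayashi, S.~Kreutzer, P.~Ossona de Mendez, M.~Pilipczuk, D.~A. Quiroz, R.~Rabinovich and S.~Siebertz. Model-checking on ordered structures. \emph{ACM Trans. Comput. Log.} 21(2), 2020.

\bibitem{GG} F.~Ghasemi and J.~Grange. Order-invariant cluster first-order logic on graph classes of bounded degree. MFCS 2026. arXiv:2604.27693.

\bibitem{GKS} M.~Grohe, S.~Kreutzer and S.~Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM} 64(3), 2017.

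\bibitem{GS} M.~Grohe and T.~Schwentick. Locality of order-invariant first-order formulas. \emph{ACM Trans. Comput. Log.} 1(1), 2000. (This is the work meant in Section~1, where the second author's name should read Schwentick.)

\bibitem{HK} J.~van den Heuvel and H.~A. Kierstead. Uniform orderings for generalized coloring numbers. \emph{European J. Combin.} 91, 2021. arXiv:1907.12149.

\bibitem{source} J.~van den Heuvel, S.~Kreutzer, M.~Pilipczuk, D.~A. Quiroz, R.~Rabinovich and S.~Siebertz. Model-checking for successor-invariant first-order formulas on graph classes of bounded expansion. LICS 2017. arXiv:1701.08516.

\bibitem{Potthoff} A.~Potthoff. \emph{Logische Klassifizierung regul\"arer Baumsprachen}. PhD thesis, Universit\"at Kiel, 1994.

\end{thebibliography}

\end{document}
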